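\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\ep}{\hfill$\blacksquare$}

\begin{document}

\title{Classical Simulation of Boson Sampling\\ in Anderson Insulators at Positive Density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider free bosons released from distinct sites and detected after a
one-particle evolution $U$ on $M$ modes. We give a classical algorithm that
samples the detected configuration within total variation distance $\eps$. Its
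cost is polynomial in $M$, in $1/\eps$, and in a sum over self-avoiding paths of
fractional powers of the entries of $U$. For the Anderson model in any
dimension, we deduce that the cost is polynomial at each fixed time and at most
$M^{(\log\log M)^{O(1)}}$ uniformly in time, for inverse polynomial $\eps$. This
holds up to one particle per site at large disorder, and at a small fixed
density whenever fractional moments of the Green function decay exponentially at
all energies. The cost is also polynomial at short times, at full filling, for
any hopping decaying like $|x-y|^{-\alpha}$ on $\Z^d$ with $\alpha>d$.
\end{abstract}

\section{Introduction}

Photons in a linear interferometer and non-interacting bosonic atoms in an
optical lattice are described by a one-particle unitary $U$. When $n$ such
particles start from distinct modes, the amplitude of a final configuration is
the permanent of an $n\times n$ matrix built from $U$. Drawing a configuration
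from the resulting law is the boson sampling problem of Aaronson and Arkhipov
\cite{aa}. It is believed to be intractable for classical computers when $U$ is
generic. See \cite{y} for a realization with atoms on a two-dimensional lattice.

On a lattice, the difficulty of the problem should reflect the transport
properties of $U$. This is the point of view of Deshpande, Fefferman, Tran,
Foss-Feig and Gorshkov \cite{d}. They show that sampling is easy at short times,
and at all times if the entries of $U$ obey a uniform exponential localization
bound, provided the initial distance between particles grows like a power of
$n$. In that regime the particles can be treated as distinguishable. Interactions
and long range hopping are studied in \cite{ma}, again for widely separated
groups of particles. Other algorithms exploit the band structure or the tree
width of the matrices involved \cite{mmd}, \cite{olfj}. At fixed density these
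are efficient in one dimension, but for $d\geq2$ the width grows like a power of
$n$.

These works leave open whether localization, or a short evolution time, makes
boson sampling easy in the thermodynamic limit at positive density in dimension
$d\geq 2$. A positive fraction of the particles then interferes. Expansions based
on the absence of zeros handle diagonally dominant permanents \cite{ba} and local
observables of spin systems at short times \cite{wa}. They also give samplers for
spin systems whose single site probabilities are bounded below \cite{lr}. In our
situation, however, a typical outcome contains a positive density of displaced
particles, and the permanents can vanish however weak the overlaps are.

In the present paper we answer the question positively in every dimension. For
short times and for uniformly localized $U$, our algorithm runs in polynomial
time. The Anderson model is not uniformly localized, since it has resonances at
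all scales. For this model we get polynomial time at each fixed $t$, and almost
polynomial time uniformly in $t$.

The algorithm adds the particles one by one, as in the exact sampler of Clifford
and Clifford \cite{cc}, which requires certain ratios of permanents. We find
these ratios by solving a truncated system of Laplace expansions, choosing the
solution of least weighted norm. Computing ratios of partition functions from a
truncated system of linear constraints is an idea of Moitra \cite{mo}, who uses
it for positive weights. The error is controlled by switching two matchings along
a path, as in Heilmann and Lieb \cite{hl}. We do not exclude small denominators.
As in the method of Aizenman and Molchanov \cite{am}, we combine an a priori
moment bound with a sum over self-avoiding paths, the randomness being supplied
here by the outcome of the measurement.

\section{The Model and Main Results}\label{mod}

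Let $\Lambda$ be a set of $M$ modes and $I$ a set of $n\leq M$ sources. Let
$U=(U_{jc})_{j\in\Lambda,c\in I}$ have orthonormal columns. In the applications
$I\subset\Lambda$, and $U$ consists of the corresponding columns of a unitary
matrix. For $A\subset I$ with $|A|=k$ and $\xi\in\Lambda^k$, we set
\begin{equation}\label{born}
\Per(\xi,A)=\per\,(U_{\xi_ic})_{1\leq i\leq k,\,c\in A},\qquad
\pi_A(\xi)=\frac{|\Per(\xi,A)|^2}{k!},
\end{equation}
the empty permanent being $1$. By orthonormality, $\pi_A$ is a probability on
$\Lambda^k$. The permanent depends only on the multiset of entries of $\xi$,
which we also call $\xi$. Boson sampling consists in drawing $\xi$ from $\pi_I$
and reporting this multiset.

The matrix $U$ is the input of our algorithm. We count arithmetic operations,
and comment on finite precision in Section \ref{alg}. To sample with error
$\eps$ means to produce a law within total variation distance $\eps$ of the
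target.

A \emph{path} with $m\geq0$ steps is a sequence
$\gamma=(c_0,j_1,c_1,\dots,j_m,c_m)$, where the sources $c_i$ are distinct and
the modes $j_i$ are arbitrary. Its weight is
\begin{equation}
w(\gamma)=\prod_{i=1}^mU_{j_ic_{i-1}}U_{j_ic_i}.
\end{equation}
We say that $\xi$ \emph{carries} $\gamma$ if the multiset
$R_\gamma=\{j_1,\dots,j_m\}$ is contained in $\xi$.

\begin{thm}\label{main}
Let $0<s<1$. There is a randomized algorithm with input $U$, $X\geq1$ and
$0<\eps\leq1/2$, using $(MX/\eps)^{O(1/(1-s))}$ operations, with the following
property. Suppose that some set $\Gamma$ of paths satisfies
\begin{equation}\label{hyp}
\sum_{\gamma\in\Gamma}|w(\gamma)|^s\leq X,\qquad
\max_{A\subset I}\ \pi_A\{\xi\mbox{ carries a path not in }\Gamma\}\leq\delta .
\end{equation}
Then the algorithm samples $\pi_I$ with error at most $\eps+n\delta$.
\end{thm}

The algorithm does not need to know $\Gamma$. The choice of all paths, for which
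$\delta=0$, already gives the following. On $\Z^d$ we use the norm
$|x|=\max_i|x_i|$.

\begin{cor}\label{poly}
Fix $0<s<1$. One can sample $\pi_I$ with error $\eps$ in $(M/\eps)^{O(1)}$
operations whenever
\begin{equation}\label{ov}
\max_{c\in I}\ \sum_{c'\in I\setminus\{c\}}\ \sum_{j\in\Lambda}|U_{jc}U_{jc'}|^s\leq1 .
\end{equation}
This condition holds in both of the following cases.

\noindent a) $\Lambda\subset\Z^d$, $|U_{xy}|\leq Ke^{-\mu|x-y|}$ with $\mu>0$, and
the sources are at mutual distance at least a constant $L(d,s,K,\mu)$.

\noindent b) $U$ is the evolution over a time $t\geq 0$ under a possibly time
dependent Hamiltonian with $|H_{xy}|\leq h_{xy}=h_{yx}$ for $x\neq y$, and
\[
t\leq \frac{L}{6\,(4\kappa)^{1/s}},\qquad \kappa=\max_x\sum_{y\neq x}h_{xy}^s ,
\]
where $L\geq1$ is the least distance between sources in the graph
$\{h_{xy}>0\}$.
\end{cor}

\noindent{\bf Remarks:}\\
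i) For $h_{xy}=|x-y|^{-\alpha}$ on $\Z^d$ with $\alpha>d$, take $d/\alpha<s<1$.
Then b) applies to every set of sources up to a time independent of $M$.\\
ii) An extension of the Corollary to some $s>1$ would make every instance easy.
Indeed, splitting each mode evenly into $N$ modes multiplies the left side of
(\ref{ov}) by $N^{1-s}$.\\
iii) One should not expect an exact sampler. Let $W$ be a constant depth
interferometer, and let $U$ be obtained by stacking $\lambda W$ on
$\sqrt{1-\lambda^2}$ times the identity. Then (\ref{ov}) holds for small
$\lambda$, and $W$ is recovered by postselection. Hence Brod's hardness argument
for exact sampling \cite{br} applies within the class (\ref{ov}).

\medskip
We turn to the Anderson model. Let $\Lambda\subset\Z^d$ be a box, that is a
product of finite intervals, and let
\begin{equation}
H_\Lambda=V+g\Delta_\Lambda\quad\mbox{on }l^2(\Lambda),\qquad U=e^{-itH_\Lambda}.
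\end{equation}
Here $\Delta_\Lambda$ is the nearest neighbour adjacency matrix, $g>0$, and the
potentials $V_x$ are i.i.d. with a bounded density supported in $[-1,1]$. We
write $\PP$ and $\E$ for their law and expectation. Our localization hypothesis
is that, for some $0<\sigma<1$, $K<\infty$ and $\mu>0$,
\begin{equation}\label{fm}
\E\,|(H_\Lambda-E)^{-1}_{xy}|^\sigma\leq Ke^{-\mu|x-y|}
\quad\mbox{for all boxes $\Lambda$, all $x,y\in\Lambda$, $E\in\R$.}
\end{equation}
By the theorem of Aizenman and Molchanov \cite{am}, see also
\cite[Ch.~6]{aw}, this holds in every dimension for all small enough $g$, with
$\sigma,K,\mu$ independent of $g$.

\begin{thm}\label{and}
Assume (\ref{fm}) and put $p=(d+1)(d+4)$. There are constants $L$ and $C$ such
that, for every box $\Lambda$ and $0<\eps\leq1/2$, the following holds with
probability at least $1-\eps$ over $V$. For all $t\in\R$, and all
$I\subset\Lambda$ whose points are at mutual distance at least $L$, one can
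sample $\pi_I$ with error $\eps$ in
\begin{equation}\label{cost}
(M/\eps)^{C(\log\tau)^p}\ \mbox{ operations,}\qquad
\tau=3+\min\{|t|,\log(M/\eps)\}.
\end{equation}
If $g$ is below a positive constant depending only on $d$ and on the law of
$V_0$, one can take $L=1$, so that every $I\subset\Lambda$ is allowed.
\end{thm}

\noindent{\bf Remarks:}\\
i) Neither the spacing $L$ nor the threshold on $g$ depends on $t$ or on $M$.\\
ii) We do not know whether the exponent in (\ref{cost}) can be bounded uniformly
in $t$ and $M$ when $d\geq2$. The value of $p$ is not optimized.

\medskip
Section \ref{exp} contains the two facts about permanents on which the algorithm
rests. Theorem \ref{main} and its Corollary are proven in Section \ref{alg}, and
Theorem \ref{and} in Section \ref{loc}. Two auxiliary estimates are deferred to
an Appendix.

\section{Expansions of Permanents}\label{exp}

Throughout this Section we fix $A\subset I$ with $|A|=k$ and a source
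$a\notin A$, and we put $A'=A\cup\{a\}$. Let $\xi\in\Lambda^k$. We use additive
notation for adding and removing elements. For a multiset $R\subset\xi$, let
$n_j(R)$ be the multiplicity of $j$ in $\xi-R$. If $\Per(\xi,A)\neq0$, we define
\begin{equation}\label{rho}
\rho(R,S)=\frac{\Per(\xi-R,A'\setminus S)}{\Per(\xi,A)},\qquad
R\subset\xi,\quad S\subset A',\quad |S|=|R|+1 .
\end{equation}
We abbreviate $f(\emptyset,\{c\})$ by $f_c$ for any function $f$ of such pairs.
In particular $\rho_a=1$. Expanding the numerator along a column or along a row
shows that $f=\rho$ satisfies
\begin{align}
f(R,S)&=\sum_{j:\,n_j(R)\geq1}n_j(R)\,U_{jc}\,f(R+j,S+c),&&c\in A'\setminus S,\label{col}\\
f(R,S)&=\sum_{c\in A'\setminus S}U_{jc}\,f(R+j,S+c),&&n_j(R)\geq1.\label{row}
\end{align}

Fix $l\in A$. We select a small part of these equations which nearly determines
$\rho_l$. Consider the paths carried by $\xi$ which start at $c_0=a$, have all
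their sources in $A'$, and satisfy $c_0,\dots,c_{m-1}\neq l$. Such a path is
called \emph{closed} if $c_m=l$, and \emph{open} otherwise. We attach to it the
sets
\[
S_\gamma=\{c_0,\dots,c_{m-1},c_m\},\qquad S'_\gamma=\{c_0,\dots,c_{m-1},l\},
\]
which coincide when $\gamma$ is closed. Let $N_\xi(\gamma)$ be the number of
injections $\iota:\{1,\dots,m\}\to\{1,\dots,k\}$ with $\xi_{\iota(i)}=j_i$ for
all $i$. The \emph{children} of an open path $\gamma$ are the paths
$(\gamma,j,c)$ with $n_j(R_\gamma)\geq1$ and $c\in A'\setminus S_\gamma$.

Given $0<\eta\leq1$, let $\mathcal T$ be the set of open paths with
$|w(\gamma)|\geq\eta$. As $|U_{jc}|\leq1$, this is a tree rooted at the path
$(a)$. Let $\mathcal F$ be the set of open children of elements of $\mathcal T$
that are not in $\mathcal T$. Thus $|w|<\eta$ on $\mathcal F$. The
\emph{truncated system} consists of the condition $f_a=1$ and, for every
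$\gamma\in\mathcal T$, of
\begin{itemize}
\item equation (\ref{col}) at $(R_\gamma,S'_\gamma)$, with $c$ the last source of
$\gamma$,
\item equations (\ref{row}) at $(R_\gamma,S_\gamma)$, for all $j$ with
$n_j(R_\gamma)\geq1$.
\end{itemize}
Its unknowns are the values $f(R,S)$ that occur in these equations. We measure
the size of a solution by
\begin{equation}\label{en}
\mathcal E(f)=\sum_{\gamma\in\mathcal F}N_\xi(\gamma)\,|w(\gamma)|
\left(|f(R_\gamma,S_\gamma)|^2+|f(R_\gamma,S'_\gamma)|^2\right).
\end{equation}

\begin{lem}[Switching Lemma]\label{sw}
Any two solutions $f,\tilde f$ of the truncated system satisfy
$|f_l-\tilde f_l|\leq\mathcal E(f)^{1/2}\,\mathcal E(\tilde f)^{1/2}$.
\end{lem}

\noindent{\bf Proof.} Put
\[
T_\gamma(f,\tilde f)=N_\xi(\gamma)\,w(\gamma)\,f(R_\gamma,S'_\gamma)\,\tilde f(R_\gamma,S_\gamma).
\]
At the root this equals $f_l\tilde f_a=f_l$. Let $\gamma\in\mathcal T$ have last
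source $c_m$. We expand the factor $f$ by (\ref{col}), which produces a sum over
$j$. In the term $j$ we expand the factor $\tilde f$ by (\ref{row}) with the same
$j$, which produces a sum over $c$. For the child $\gamma'=(\gamma,j,c)$ we have
\begin{gather*}
N_\xi(\gamma')=N_\xi(\gamma)\,n_j(R_\gamma),\qquad w(\gamma')=w(\gamma)U_{jc_m}U_{jc},\\
R_{\gamma'}=R_\gamma+j,\qquad S'_{\gamma'}=S'_\gamma+c_m,\qquad S_{\gamma'}=S_\gamma+c .
\end{gather*}
Hence $T_\gamma$ is the sum of $T_{\gamma'}$ over the children of $\gamma$.
Iterating from the root gives
\[
f_l=\sum_{\gamma\in\mathcal C}T_\gamma(f,\tilde f)+\sum_{\gamma\in\mathcal F}T_\gamma(f,\tilde f),
\]
where $\mathcal C$ is the set of closed children of elements of $\mathcal T$. The
same formula holds with $f$ and $\tilde f$ exchanged. The first sum is unchanged
by this exchange, since $S_\gamma=S'_\gamma$ on $\mathcal C$. Therefore
\[
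f_l-\tilde f_l=\sum_{\gamma\in\mathcal F}\left(T_\gamma(f,\tilde f)-T_\gamma(\tilde f,f)\right),
\]
and the Cauchy-Schwarz inequality concludes.\ep

\medskip
The denominator in (\ref{rho}) can be arbitrarily small, but its squared modulus
is also the weight of $\xi$ under $\pi_A$. This gives an a priori bound.

\begin{lem}\label{ap}
For every path $\gamma$ with $m\leq k$ steps and every $S\subset A'$ with
$|S|=m+1$,
\[
\sum_{\xi}\pi_A(\xi)\,N_\xi(\gamma)\,|\rho(R_\gamma,S)|^2\leq1,
\]
the sum being over those $\xi$ which carry $\gamma$ and have $\pi_A(\xi)>0$.
\end{lem}

\noindent{\bf Proof.} The sum is at most
$\frac1{k!}\sum_\xi N_\xi(\gamma)|\Per(\xi-R_\gamma,A'\setminus S)|^2$. There are
$k!/(k-m)!$ injections $\iota$. Each of them fixes $m$ entries of $\xi$ and
leaves the others free. So the last expression equals
\[
\frac1{(k-m)!}\sum_{\xi'\in\Lambda^{k-m}}|\Per(\xi',A'\setminus S)|^2,
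\]
which is the total mass of $\pi_{A'\setminus S}$.\ep

\section{The Sampling Algorithm}\label{alg}

We first recall the exact sampler of \cite{cc}, written as a Markov chain on
pairs $(A,\xi)$ started from the empty pair. Given $(A,\xi)$, choose $a$
uniformly in $I\setminus A$, and then choose $j\in\Lambda$ with probability
\begin{equation}\label{step}
\Big|\sum_{c\in A'}U_{jc}\,\rho_c\Big|^2\Big/\sum_{c\in A'}|\rho_c|^2 .
\end{equation}
The new state is $(A',(\xi,j))$.

After $k$ steps, $A$ is uniform among sets of size $k$, and $\xi$ has conditional
law $\pi_A$. Indeed, assume this for some $k$. Given $A'$, the source $a$ is
uniform in $A'$, so $\xi$ has conditional law
$\sum_{c\in A'}|\Per(\xi,A'-c)|^2/(k+1)!$. Multiplying by (\ref{step}) gives
\[
\frac{1}{(k+1)!}\Big|\sum_{c\in A'}U_{jc}\Per(\xi,A'-c)\Big|^2=\pi_{A'}((\xi,j)),
\]
by expansion along the last row. In particular the final state has law $\pi_I$.

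Our algorithm runs this chain with $\rho$ replaced by a vector $\tilde\rho$. Set
\[
\eta=\left(\frac{\eps}{4n^2X}\right)^{1/(1-s)}
\]
and $\tilde\rho_a=1$. For each $l\in A$ we proceed as follows.
\begin{enumerate}
\item Explore the tree $\mathcal T$ from its root. If more than $X\eta^{-s}$ of
its elements are found, stop and put $\tilde\rho_l=0$.
\item Otherwise, find a solution $\tilde f$ of the truncated system which
minimizes $\mathcal E$, and put $\tilde\rho_l=\tilde f_l$. If there is no
solution, put $\tilde\rho_l=0$.
\end{enumerate}
The truncated system has $O(MnX\eta^{-s})$ equations and unknowns. A non-negative
quadratic form attains its minimum on a non-empty affine space, and a minimizer
is found by solving a linear system. The number of operations is thus as stated
in Theorem \ref{main}.

We now estimate the error made in one step. Fix $A$ and $a$, and let $\xi$ have
law $\pi_A$. Call $\xi$ good if $\pi_A(\xi)>0$ and all the paths it carries lie
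in $\Gamma$. For good $\xi$ we have $|\mathcal T|\leq X\eta^{-s}$ by (\ref{hyp}),
and $\rho$ solves the truncated system. Hence
$\mathcal E(\tilde f)\leq\mathcal E(\rho)$, and Lemma \ref{sw} gives
$|\rho_l-\tilde\rho_l|\leq\mathcal E(\rho)$. Applying Lemma \ref{ap} to each term
of (\ref{en}), we get
\begin{equation}\label{err}
\sum_{\xi\ \mathrm{good}}\pi_A(\xi)\,|\rho_l-\tilde\rho_l|
\leq2\sum_{\gamma\in\Gamma,\ |w(\gamma)|<\eta}|w(\gamma)|\leq2\eta^{1-s}X .
\end{equation}

For unit vectors $v$ and $v'$, the laws $j\mapsto|(Uv)_j|^2$ and
$j\mapsto|(Uv')_j|^2$ are at total variation distance at most $\|v-v'\|$.
Moreover $\|\rho\|\geq|\rho_a|=1$, so that
\[
\left\|\frac{\rho}{\|\rho\|}-\frac{\tilde\rho}{\|\tilde\rho\|}\right\|
\leq2\|\rho-\tilde\rho\|\leq2\sum_{l\in A}|\rho_l-\tilde\rho_l| .
\]
Consequently, the distance between the exact and the approximate transition laws,
averaged over the state of the exact chain, is at most
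$\delta+4n\eta^{1-s}X=\delta+\eps/n$. Markov kernels contract total variation, so
the distance between the laws of the two chains grows by at most this amount at
each step. After $n$ steps it is at most $n\delta+\eps$. This proves
Theorem \ref{main}.\ep

\medskip
\noindent{\bf Remark:} For fixed $s$, the cost remains polynomial in $MX/\eps$
when bit operations are counted. There are at most $M^{2M+1}$ paths. We may thus
replace $U$ by an isometry with rational entries that agrees with it to
$M^{O(1)}+O(\log(1/\eps))$ bits, changing the sum in (\ref{hyp}) by at most $1$
and each $\pi_A$ by at most $\eps/M$. In (\ref{en}) we may replace $|w|$ by a
rational number in $[|w|,2|w|]$, which costs a factor $2$ in (\ref{err}). The
linear systems are then solved exactly over the rationals.

\medskip
\noindent{\bf Proof of Corollary \ref{poly}.} Under (\ref{ov}), the paths with
given $c_0$ and $m$ contribute at most $1$ to $\sum_\gamma|w(\gamma)|^s$. Since
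$m<n$, Theorem \ref{main} applies with $X=n^2$ and $\delta=0$.

In case a), we have $|j-c|+|j-c'|\geq L$. The left side of (\ref{ov}) is then at
most
\[
K^{2s}e^{-s\mu L/2}\Big(\sum_{x\in\Z^d}e^{-s\mu|x|/2}\Big)^2,
\]
which is less than $1$ for large $L$.

In case b), put $h_{xx}=0$. The Dyson series in the off-diagonal part of $H$
gives
\begin{equation}\label{dy}
|U_{xy}|\leq\sum_{k\geq0}\frac{t^k}{k!}(h^k)_{xy}.
\end{equation}
We insert this for both factors in (\ref{ov}), and use
$(\sum a_i)^s\leq\sum a_i^s$. Orders $k,k'$ contribute only if $N=k+k'\geq L$.
Since $N+1\leq2^N$ and $1/(k!\,k'!)\leq2^N/N!\leq(2e/N)^N$, the left side of
(\ref{ov}) is at most
\[
\sum_{N\geq L}\left(2\kappa\,(2et/N)^s\right)^N\leq\sum_{N\geq1}2^{-N}=1 .
\]
\ep

\section{Localization}\label{loc}

We prove Theorem \ref{and} by checking (\ref{hyp}) with $s=1/2$. The constants
$C$ below may change from line to line. They never depend on $\Lambda$, $I$, $t$
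or $\eps$.

We need two lemmas, proven in the Appendix. The first bounds an entry of $U$ at
all times using only the potential near its two indices. Let
$\Lambda_r(x)=\{u\in\Lambda:|u-x|\leq r\}$.

\begin{lem}\label{box}
Assume (\ref{fm}). For every integer $r\geq0$ and $x,y\in\Lambda$ with
$|x-y|>2r$, there is an event $\mathcal R_r(x,y)$, depending only on the
potential in $\Lambda_r(x)\cup\Lambda_r(y)$, such that
\[
\PP(\mathcal R_r(x,y))\leq\omega(r):=Cg^{\sigma/5}e^{-\mu r/6},
\]
and outside of which $|U_{xy}|=|U_{yx}|\leq\omega(r)$ for all $t$. The constant
$C$ depends only on $d,\sigma,K,\mu$, the law of $V_0$, and an upper bound on $g$.
\end{lem}

The second limits the bunching of particles. Let $n_\xi(Y)$ be the number of
entries of $\xi$ lying in $Y\subset\Lambda$.

\begin{lem}\label{occ}
For all $A\subset I$, $Y\subset\Lambda$ and $0\leq z<1$,
\[
\sum_\xi\pi_A(\xi)(1+z)^{n_\xi(Y)}\leq(1-z)^{-|Y|}.
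\]
\end{lem}

\noindent{\bf Scales.} A pair $(x,y)$ has \emph{scale} $b\geq1$ if
$2^{b-1}\leq|x-y|<2^b$. With $q=d+3$, put
\begin{gather*}
\varphi(b)=16\,d\,b^q,\qquad \bar r_b=\lceil2^{b-2}\rceil-1,\qquad
r_b=\min\{b^{q+1},\bar r_b\},\\
v_b=(4r_b+1)^d,\qquad \ell_b=\Theta\,e^{b^q}.
\end{gather*}
Pairs of scale $b$ satisfy $|x-y|>2\bar r_b\geq 2r_b$. Note also that
$v_b\varphi(b)\leq Cb^{p-1}$. We choose $\Theta=\Theta(d)\geq1$ so that
\begin{equation}\label{theta}
4(d+1)\sum_{b\geq1}v_b\,\varphi(b)\log\left(1+\frac{2^{\beta+1}}{\ell_b}\right)
\leq\frac{\varphi(\beta)}2\qquad\mbox{for all integers }\beta\geq1 .
\end{equation}
Let us check that this is possible. For any $\Theta\geq1$, the terms with
$b^q\leq2\beta$ contribute at most $C\beta^{1+p/q}$. The other terms contribute at
most $C$, since for them $2^{\beta+1}/\ell_b\leq2e^{-b^q/2}$. As
$1+p/q=q-2/q<q$, inequality (\ref{theta}) holds for all $\beta$ beyond a constant
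depending only on $d$. For each of the finitely many remaining $\beta$, the left
side tends to $0$ as $\Theta\to\infty$.

Let $C_d\geq1$ be such that
$\sum_{x\in\Z^d}(1+|x|/\ell)^{-d-1}\leq C_d\ell^d$ for $\ell\geq1$, and put
$\theta=(4eC_d\Theta^d)^{-1}$. Let $b_0$ be the least $b\geq1$ with $2^b>L/2$. Our
only requirement on $L$ is
\begin{equation}\label{L}
\omega(r_b)\leq\theta e^{-\varphi(b)}\qquad\mbox{for all }b\geq b_0 .
\end{equation}
Since $r_b=b^{q+1}$ for large $b$, the sequence $e^{\varphi(b)-\mu r_b/6}$ tends to
$0$. Hence (\ref{L}) holds for $L$ large. Because of the factor $g^{\sigma/5}$ in
$\omega$, it holds with $L=1$ if $g$ is small.

Consider the $i$-th step $(c_{i-1},j_i,c_i)$ of a path. Its \emph{long pair} is
the longer of $(c_{i-1},j_i)$ and $(c_i,j_i)$, the first one in case of a tie. Its
scale is denoted by $b_i$. As $|c_i-c_{i-1}|\geq L$, we have $b_i\geq b_0$. We
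also have $|c_i-c_{i-1}|\leq2^{b_i+1}$.

\begin{prop}\label{wt}
Assume (\ref{fm}) and (\ref{L}). With probability at least $1-\eps$ over $V$, the
following holds for all $t$, all $I$ as in Theorem \ref{and}, and all $A\subset I$.
Outside a set of $\xi$ of $\pi_A$-measure at most $\eps/(2M)$, every path carried
by $\xi$ satisfies
\begin{equation}\label{wb}
|w(\gamma)|\leq e^{u}\prod_{i=1}^me^{-\varphi(b_i)/2},\qquad
u=C(\log\tau)^p\log(M/\eps).
\end{equation}
\end{prop}

\noindent{\bf Proof.} Call a step \emph{resonant} if its long pair $(x,y)$, of
scale $b$, has $|U_{yx}|>e^{-\varphi(b)}$. By (\ref{L}), this implies the event
$\mathcal R_{r_b}(x,y)$. If $m_b$ is the number of resonant steps of scale $b$ in
$\gamma$, then
\begin{equation}\label{w1}
|w(\gamma)|\leq\exp\Big(-\sum_{i=1}^m\varphi(b_i)+\sum_{b\geq b_0}\varphi(b)\,m_b\Big).
\end{equation}

\emph{The largest resonant scale.} We have $\omega(\bar r_b)\leq e^{-\varphi(b)}$
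for large $b$. A union bound over at most $M^2$ pairs shows that, with probability
at least $1-\eps/2$, the event $\mathcal R_{\bar r_b}(x,y)$ fails for every pair
whose scale satisfies $2^b\geq C(3+\log(M/\eps))$. On the other hand, (\ref{dy})
gives the deterministic bound $|U_{xy}|\leq e^{2edg|t|-|x-y|}$. This is at most
$e^{-\varphi(b)}$ when $2^b\geq C(3+|t|)$. So, with probability at least
$1-\eps/2$, for all $t$ and all paths,
\begin{equation}\label{B}
m_b=0\qquad\mbox{for }b>B:=C\log\tau .
\end{equation}

\emph{Sums over disjoint resonances.} Let $b\geq b_0$. A \emph{$b$-chain} is a
sequence of $k\geq1$ pairs $(x_1,y_1),\dots,(x_k,y_k)$ of scale $b$ in $\Lambda$,
such that the $k$ sets $\Lambda_{r_b}(x_i)\cup\Lambda_{r_b}(y_i)$ are disjoint.
Let $Y$ be the set of sites of $\Lambda$ within distance $2r_b$ of some $x_i$ or
$y_i$, so that $|Y|\leq2v_bk$. Define
\[
Z(V,\xi)=\sum_{b\geq b_0}\ \sum_{b\text{-chains}}e^{k+n_\xi(Y)/(4v_b)}
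\prod_{i=1}^k\mathbf 1_{\mathcal R_{r_b}(x_i,y_i)}
\prod_{i=2}^k\left(1+\frac{|x_i-x_{i-1}|}{\ell_b}\right)^{-d-1}.
\]
Let $\bar Z(V)$ be the same sum with $e^{n_\xi(Y)/(4v_b)}$ replaced by $4^k$. It
does not depend on $t$, $I$ or $A$. For $z=1/(2v_b)$ we have
$e^{1/(4v_b)}\leq1+z$ and $(1-z)^{-1/z}\leq4$. Lemma \ref{occ} therefore gives
\[
\sum_\xi\pi_A(\xi)Z(V,\xi)\leq\bar Z(V).
\]
The events along a chain are independent, and given $x_i$ there are at most
$4^{db}$ choices of $y_i$. By (\ref{L}) and the choice of $\theta$,
\[
\E\bar Z\leq M\sum_{b\geq1}\sum_{k\geq1}
\left(4e\cdot4^{db}\cdot C_d\ell_b^d\cdot\theta e^{-\varphi(b)}\right)^k
\leq M\sum_{b\geq1}\sum_{k\geq1}4^{-bk}\leq M .
\]
Thus, with probability at least $1-\eps$, both (\ref{B}) and
$\bar Z\leq2M/\eps$ hold. Fix such a $V$. For all $t$, $I$ and $A$, Markov's
inequality yields
\begin{equation}\label{Z}
Z(V,\xi)\leq e^{Q},\qquad Q=2\log(2M/\eps),
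\end{equation}
outside a set of $\pi_A$-measure at most $\eps/(2M)$.

\emph{Counting resonant steps.} Let $\xi$ satisfy (\ref{Z}) and carry $\gamma$,
and suppose $m_b>0$. Among the long pairs of the resonant steps of scale $b$,
select a maximal family with disjoint sets $\Lambda_{r_b}(x)\cup\Lambda_{r_b}(y)$.
Listed in their order along $\gamma$, these pairs form a $b$-chain in which the
$x_i$ are sources of $\gamma$.

By maximality, the long pair of every resonant step of scale $b$ has an endpoint
in $Y$. A site $x$ is a source in at most two steps. It is the mode of at most
$n_\xi(\{x\})$ steps, because $\xi$ carries $\gamma$. Hence
\[
m_b\leq2|Y|+n_\xi(Y)\leq4v_b\left(k+\frac{n_\xi(Y)}{4v_b}\right).
\]
The term of $Z$ corresponding to this chain is at most $e^Q$, and its indicator
functions all equal $1$. The function $x\mapsto\log(1+|x|/\ell_b)$ is
subadditive, and the $x_i$ occur in order along $\gamma$. We obtain
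\[
m_b\leq4v_b\left(Q+(d+1)\sum_{i=1}^m\log\Big(1+\frac{2^{b_i+1}}{\ell_b}\Big)\right),
\]
which is also true if $m_b=0$. We multiply by $\varphi(b)$, sum over $b\leq B$,
and use (\ref{B}) and (\ref{theta}):
\[
\sum_{b\geq b_0}\varphi(b)\,m_b\leq4Q\sum_{b\leq B}v_b\varphi(b)+\frac12\sum_{i=1}^m\varphi(b_i).
\]
The first term on the right is at most $CB^pQ$. Inserting this in (\ref{w1})
proves (\ref{wb}).\ep

\medskip
We can now finish the proof of Theorem \ref{and}. Let $\Gamma$ be the set of paths
satisfying (\ref{wb}). From a given source there are at most $16^{db}$ steps of
scale $b$, and
\[
\sum_{b\geq1}16^{db}e^{-\varphi(b)/4}\leq\sum_{b\geq1}(16e^{-4})^{db}<1 .
\]
It follows that $\sum_{\gamma\in\Gamma}|w(\gamma)|^{1/2}\leq n^2e^{u/2}$. On the
event of Proposition \ref{wt}, hypothesis (\ref{hyp}) thus holds with $s=1/2$,
$X=M^2e^{u/2}$ and $\delta=\eps/(2M)$. Theorem \ref{main}, applied with $\eps/2$
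in place of $\eps$, gives error at most $\eps$ at the cost (\ref{cost}).\ep

\section{Appendix}

\subsection{Proof of Lemma \ref{box}}

The event is a two-box event of the kind used by von Dreifus and Klein \cite{dk}.
We pass from fractional moments at fixed energy to all energies as in Elgart,
Tautenhahn and Veseli\'c \cite{etv}.

Let $N=(2r+1)^d$, $H_x=H_{\Lambda_r(x)}$, and
\[
F_x(E)=g\sum_{u\in\Lambda,\ |u-x|=r}|(H_x-E)^{-1}_{xu}| .
\]
By (\ref{fm}), $\E F_x(E)^\sigma\leq\zeta^5$, where
$\zeta=(g^\sigma NKe^{-\mu r})^{1/5}$. It is enough to prove the Lemma with
$CN^2\zeta$ in place of $\omega(r)$. If $\zeta>1$ we take the empty event, so
assume $\zeta\leq1$.

Let $J=[-2-2dg,2+2dg]$ and $J_x=\{E\in J:F_x(E)>\zeta/2\}$. By Markov's inequality
and Fubini's theorem, the Lebesgue measure of $J_x$ satisfies
$\E|J_x|\leq2|J|\zeta^4$. Put $\epsilon_0=\zeta^3/((1+g)N)$. We define
$\mathcal R_r(x,y)$ as the union of the three events
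\[
|J_x|\geq\epsilon_0,\qquad|J_y|\geq\epsilon_0,\qquad
\operatorname{dist}(\operatorname{spec}H_x,\operatorname{spec}H_y)\leq4\zeta .
\]
The first two have probability at most $CN\zeta$. The Wegner estimate \cite{w}
bounds the expected number of eigenvalues of $H_x$ in an interval by $CN$ times
its length. As $H_x$ and $H_y$ are independent, the third event has probability
at most $CN^2\zeta$.

Suppose none of these events occurs, and let $H_\Lambda\psi=E\psi$ with
$\psi\neq0$. Then $|E|\leq1+2dg$. One of the two spectra, say that of $H_x$, is at
distance more than $2\zeta$ from $E$. For $|E'-E|\leq\epsilon_0$, we have
$E'\in J$, and the resolvent identity gives
\[
|F_x(E')-F_x(E)|\leq\frac{gN\epsilon_0}{2\zeta^2}\leq\frac\zeta2 .
\]
If $F_x(E)>\zeta$, then $J_x$ would contain an interval of length $2\epsilon_0$.
Therefore $F_x(E)\leq\zeta$.

Let $\partial_x$ be the set of sites of $\Lambda\setminus\Lambda_r(x)$ adjacent to
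$\Lambda_r(x)$, so that $|\partial_x|\leq2dN$. The eigenvalue equation restricted
to $\Lambda_r(x)$ yields $|\psi(x)|\leq\zeta\sum_{v\in\partial_x}|\psi(v)|$.
Every eigenvector thus satisfies this inequality or the analogous one at $y$.
Summing over an orthonormal eigenbasis, and using
$\sum_\psi|\psi(v)||\psi(v')|\leq1$, we get
\[
|U_{xy}|\leq\sum_\psi|\psi(x)||\psi(y)|\leq\zeta\,(|\partial_x|+|\partial_y|)\leq4dN\zeta
\]
for all $t$. Finally $U_{xy}=U_{yx}$, since $H_\Lambda$ is real symmetric.\ep

\subsection{Proof of Lemma \ref{occ}}

Let $W$ be the matrix $W_{cc'}=\sum_{j\in Y}\overline{U_{jc}}\,U_{jc'}$, with
$c,c'\in A$. It satisfies $0\leq W\leq1$ and has rank at most $|Y|$. Expanding the
two permanents in (\ref{born}) and summing over $\xi$, we find
\[
\sum_\xi\pi_A(\xi)(1+z)^{n_\xi(Y)}=\per(1+zW)=\sum_{T\subset A}z^{|T|}\per W_T ,
\]
where $W_T$ is the principal submatrix indexed by $T$. For $|T|=m$, the numbers
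$\per W_T$ are diagonal entries of the symmetric power $\operatorname{Sym}^mW$
along orthonormal vectors, namely the normalized symmetrizations of
$\bigotimes_{c\in T}e_c$. As $\operatorname{Sym}^mW\geq0$, the sum is at most
\[
\sum_{m\geq0}z^m\operatorname{tr}\operatorname{Sym}^mW=\det(1-zW)^{-1}\leq(1-z)^{-|Y|}.
\]
\ep

\end{document}
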